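\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}{Problem}
\renewcommand{\theprob}{\Alph{prob}}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\g{\mathfrak g}\def\T{\mathcal T}\def\Harm{\mathcal H}\def\cN{\mathcal N}
\def\bH{\mathbf H}\def\bK{\mathbf K}\def\bp{\mathbf p}\def\bn{\mathbf n}
\def\bx{\mathbf x}\def\be{\mathbf e}\def\one{\mathbf 1}
\def\Hom{\operatorname{Hom}}\def\Spin{\operatorname{Spin}}\def\ind{\operatorname{ind}}

\title{On three-point functions of conserved currents\\ for the conformal group of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of conformally invariant three-point functions on $S^n$, $n\ge3$, for any three irreducible conformal multiplets of maximal Gelfand--Kirillov dimension. These include conserved and partially conserved currents of every tensor or spinor type. With a separate argument for free fields, this settles the problem for all unitary multiplets. For symmetric traceless currents we prove, for all spins, the counts proposed by Costa--Penedones--Poland--Rychkov, Giombi--Prakash--Yin and Stanev. We also prove a localness theorem, which describes the additional correlators by invariant differential operators.
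\end{abstract}

\renewcommand{\contentsname}{Table of contents}
\tableofcontents

\section{Introduction}

Finding the invariant trilinear forms on three representations is a basic branching problem. For scalar principal series of the conformal group it was solved by Clerc \cite{Cle15}. Conformal field theory leads to another version of it, in which the representations are highest weight modules attached to three distinct points.

Let $n\ge3$, and let $G=\Spin_0(n+1,1)$ act on $S^n$. The space $X$ of ordered triples of distinct points is $G/H$, with $H=\Spin(n-1)$. An irreducible representation $V$ of $\Spin(n)$ and a weight $\Delta\in\C$ define a generalized Verma module $M(V_\Delta)$. Its irreducible quotient is called a \emph{multiplet}. Passing to this quotient imposes differential equations on the corresponding field. For example, the symmetric traceless current $J_s$ of spin $s\ge1$ has weight $n-2+s$ and is divergence free.

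A \emph{three-point function} of multiplets $L_1,L_2,L_3$ is a $G$-invariant section over $X$ which satisfies the equations of $L_a$ in the $a$-th variable. Nothing is required at coincident points. We write $\T(L_1,L_2,L_3)$ for the space of these sections.

\begin{prob} Determine $\dim\T(L_1,L_2,L_3)$.\end{prob}
\begin{prob} Evaluate this dimension for three currents $J_{s_1},J_{s_2},J_{s_3}$.\end{prob}

When no equations are imposed, the answer is $\dim(V_1\otimes V_2\otimes V_3)^H$; see \cite{Mac77,KSD18}. The conservation equations form an overdetermined system, whose rank is the difficulty. Osborn and Petkou \cite{OP94} treated vector currents and the stress tensor. Costa, Penedones, Poland and Rychkov \cite{CPPR11} proposed that conserved structures match massless cubic amplitudes in dimension $n+1$, which gives $1+\min s_a$ parity-even structures for $n\ge4$. The counts for $n=3$ and $n=4$ were proposed in \cite{GPY13} and \cite{Sta12}, and generating functions were given in \cite{Zhi12}.

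These counts have been checked by computer for bounded spins \cite{BS23,KMM24}. They are also supported by the physical correspondence with cubic vertices in anti-de Sitter space \cite{JT12,ST17}. We know of no earlier complete proof for all spins and dimensions, and of no general formula for other spin types. Kravchuk and Simmons-Duffin \cite{KSD18} (see also \cite{Dym15}) count conserved structures by subtracting the equations as representations of the stabilizer. For three points this gives the number $\chi$ below, which needs correction. Table~\ref{tab} summarizes the situation.

\begin{table}[ht]\centering\small
\caption{Earlier and present results on Problems A and B}\label{tab}
\begin{tabular}{|l|l|l|}\hline
Multiplets & Earlier work & Present work\\\hline
No equations & \cite{Mac77,KSD18} & \\\hline
Three symmetric currents & Proposed counts, finite checks & Theorem \ref{thm-currents}\\\hline
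Currents of arbitrary type & Individual cases & Theorem \ref{thm-main}\\\hline
One unitary free field & Familiar for scalars & Theorem \ref{thm-free}\\\hline
\end{tabular}
\end{table}

Our results parallel the localness and sporadicity theorems of P\'erez-Vald\'es \cite{PV25}, who builds on Kobayashi--Speh \cite{KS18} and on the F-method \cite{KP16}. In both settings one can count the invariants of the stabilizer of the open orbit. Anything which this count misses should be local, should be governed by homomorphisms of generalized Verma modules, and should require integral parameters. We use relative Lie algebra homology to reduce the conservation equations to a single system that can be solved by hand.

Throughout, $\{a,b,c\}=\{1,2,3\}$ when these letters occur together as indices. The symbol $\one(\cdot)$ is $1$ if the enclosed conditions hold and $0$ otherwise.

\subsection{Organization of the paper}
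Section~\ref{sec-review} collects the known results that we use. Section~\ref{sec-red} reduces Problem A to the case of differential forms and deduces the solution of Problem B. The system for differential forms is solved in Section~\ref{sec-solve}. Sections~\ref{sec-free}, \ref{sec-local} and \ref{sec-spor} treat free fields, localness and sporadicity. The Appendix records two branching rules.

\subsection{Main results}
Let $\g$ be the complexified Lie algebra of $G$. An irreducible finite-dimensional $\g$-module $F$ has the Bernstein--Gelfand--Gelfand (BGG) resolution
\begin{equation}\label{bgg}
0\to M_0(F)\to M_1(F)\to\cdots\to M_n(F)\to F\to0,\qquad M_j(F)=M(E_j(F)).
\end{equation}
Put $L_p(F)=\operatorname{coker}(M_{p-1}(F)\to M_p(F))$, where $M_{-1}=0$. Thus $L_p(\C)$ is the conserved $p$-form current. Also $J_s=L_1(F_{(s)})$, where $F_{(s)}$ has highest weight $(s-1,s-1,0,\dots,0)$.

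Call a multiplet \emph{large} if its Gelfand--Kirillov dimension is $n$. Large multiplets are of two kinds (Fact~\ref{fact-class}).
\begin{itemize}
\item \emph{Regular:} $L_p(F)$, with $0\le p\le n-1$ if $n$ is odd, and $0\le p<n/2$ if $n$ is even. We put $E_j=E_j(F)$.
\item \emph{Non-regular:} an irreducible $M(E)$ whose infinitesimal character is not that of a finite-dimensional module. We put $p=0$, $F=0$ and $E_0=E$.
\end{itemize}
In both cases $L$ is resolved by $M(E_0),\dots,M(E_p)$, and we set
\[\tau(L)=\sum_{j=0}^p(-1)^{p-j}E_j|_H .\]
This is a true representation of $H$ (Section~\ref{sec-review}).

Let $F[\delta]$ be the subspace of $F$ of weight $\delta$, and let $\overline V$ be the twist of $V$ by a reflection. Define
\[\mu(F;V_\Delta,V'_{\Delta'})=\dim\big(F[\Delta'-\Delta]\otimes V\otimes\overline{V'}\big)^{\Spin(n)}.\]
For large multiplets $L_a$ with data $p_a,F_a,E^a_j$, put
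\begin{align*}
\chi&=\dim\big(\tau(L_1)\otimes\tau(L_2)\otimes\tau(L_3)\big)^H,\qquad N=\dim(F_1\otimes F_2\otimes F_3)^{\g},\\
\nu_a&=(-1)^{p_b+p_c}\Big(\sum_{j\le p_b,\ k\le p_c}(-1)^{j+k}\mu(F_a;E^b_j,E^c_k)-\big(1+\min(p_b,p_c)\big)N\Big).
\end{align*}
Finally, let $\bp=(p_1,p_2,p_3)$ and $|\bp|=p_1+p_2+p_3$. The function $\kappa$ is symmetric, and for $p_1\ge p_2\ge p_3$ it is
\begin{equation}\label{kappa}
\begin{aligned}
\kappa(\bp)={}&(-1)^{|\bp|-1}\,\one\big(p_1<p_2+p_3,\ |\bp|<2n\big)\\
&+(-1)^{|\bp|-n}\,\one\big(p_1+p_2-p_3\le n\le|\bp|\big)+\one\big(\bp\in\{(1,0,0),(1,1,1)\}\big).
\end{aligned}
\end{equation}

\begin{thm}\label{thm-main} For any three large multiplets,
\[\dim\T(L_1,L_2,L_3)=\chi+\sum_{a:\ p_a=1}\nu_a+\kappa(\bp)\,N .\]
\end{thm}

Every term is computed from finite-dimensional representations. Problem B has the following answer, in which structures of both parities are counted.

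\begin{thm}\label{thm-currents} For integers $s_1\ge s_2\ge s_3\ge1$,
\[\dim\T(J_{s_1},J_{s_2},J_{s_3})=\begin{cases}s_3+1&(n\ge5),\\ 2s_3+1&(n=4),\\ 2+\one(s_1\le s_2+s_3)&(n=3).\end{cases}\]
\end{thm}

For $L$ with lowest weight space $V_\Delta$, let $L^\dagger$ be the multiplet with lowest weight space $(\overline V{}^*)_\Delta$. Homomorphisms $F_a\otimes L_b\to L_c^\dagger$ are dual to invariant differential operators between the solution sheaves of the two systems of equations. They play the role of Ward identities.

\begin{thm}[Localness Theorem]\label{thm-local} Let $L_1,L_2,L_3$ be large, and suppose that $N=0$. There is a natural surjection
\[\T(L_1,L_2,L_3)\longrightarrow\bigoplus_{a:\ p_a=1}\Hom_\g(F_a\otimes L_b,L_c^\dagger)\]
whose kernel has dimension $\chi$. In particular, if $\chi=0$, then every three-point function is determined by these differential operators.
\end{thm}

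A unitary multiplet which is not large is either trivial or a free field (Fact~\ref{fact-class}). If $L_1$ is trivial, then $\dim\T=\one(L_2\simeq L_3^\dagger)$. The remaining unitary case is as follows.

\begin{thm}\label{thm-free} If $L_1$ is a unitary free field, then for any multiplets $L_2,L_3$,
\[\T(L_1,L_2,L_3)\simeq\Hom_\g(L_1\otimes L_2,L_3^\dagger)\oplus\Hom_\g(L_1\otimes L_3,L_2^\dagger).\]
\end{thm}

Here the tensor products are formed at a single point. For unitary multiplets they are completely reducible, so the two multiplicities can be read off from characters. Thus Problem A is solved for all unitary triples. We do not treat triples that have a non-unitary member which is not large, except as covered by Theorem~\ref{thm-free}.

\section{Review of Generalized Verma Modules and Relative Homology}\label{sec-review}

Write $\g=\g_{-1}\oplus\g_0\oplus\g_1$. The stabilizer $P$ of a point has complexified Lie algebra $\mathfrak p=\g_{-1}\oplus\g_0$ and Levi factor $\Spin(n)\times\R_+$. A \emph{weight} is an eigenvalue of the grading element. For $E=V_\Delta$ we have
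\[M(E)=U(\g)\otimes_{\mathfrak p}E=S(\g_1)\otimes E.\]
Put $m=[n/2]$.

\begin{fact}[\cite{Kos61,Lep77,Hum08}]\label{fact-bgg}
The sequence \eqref{bgg} is exact, with $E_j(F)=H_{n-j}(\g_1,F)$. Let $(f_0,\dots,f_m)$ be the highest weight of $F$.
\begin{enumerate}
\item[\rm(1)] For $j<n/2$, the module $E_j(F)$ is irreducible of weight $n-j+f_j$. Its highest weight is $(f_0+1,\dots,f_{j-1}+1,f_{j+1},\dots,f_m)$, up to the sign of the last entry when $n$ is even. If $E_j(F)=V_\Delta$, then $E_{n-j}(F)=\overline V_{n-\Delta}$.
\item[\rm(2)] For even $n$, the module $E_{n/2}(F)$ has two summands, of weights $n/2\pm f_m$.
\item[\rm(3)] Let $T_FY$ be the summand of $F\otimes Y$ with the generalized infinitesimal character of $F$. The exact functor $T_F$ takes the resolution \eqref{bgg} of $\C$ to that of $F$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{BC85,ES87,STV06}; \cite{EHW83,AL98}]\label{fact-class}
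The large multiplets are exactly the regular and non-regular ones listed in the Introduction. The non-trivial unitary multiplets which are not large are the \emph{free fields}. These have highest weight $(s,\dots,s,\pm s)$ and weight $\Delta=n/2-1+s$, where $s\in\{0,\frac12\}$ for odd $n$ and $2s\in\Z_{\ge0}$ for even $n$. They are annihilated by the Laplacian in $S(\g_1)$.
\end{fact}

As in the F-method, we may regard a multiplet as a sheaf on the momentum space $\operatorname{Spec}S(\g_1)$. It is locally free on the open orbit of non-null momenta. Restricting its resolution to such a momentum shows that $\tau(L)$ is the fibre there, and hence a true representation.

Fix distinct points $x_1,x_2,x_3$, with stabilizers $P_1,P_2,P_3$. A $(\g,P)$-module can be transported canonically to a $(\g,P_a)$-module, and we always place the $a$-th argument at $x_a$. The module $M(E)$ is dual to the jets of sections of the bundle with fibre $E^*$ (cf.\ \cite{KP16}). Taking jets at $(x_1,x_2,x_3)$ therefore gives
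\[\T(L_1,L_2,L_3)=\Hom_\g(L_1\otimes L_2\otimes L_3,\C).\]

Let $\bH(Y_1,Y_2,Y_3)$ be the standard complex computing $H_*(\g,H;Y_1\otimes Y_2\otimes Y_3)$, and write $H_k(Y_1,Y_2,Y_3)$ for its homology. It is exact in each argument, and extends to bounded complexes by taking total complexes. The space $\T$ is dual to $H_0$.

The group $G_{23}=P_2\cap P_3$ is a Levi factor of both $P_2$ and $P_3$. If $Y_1$ is finite-dimensional, we also have the complex $\bH'(Y_1,Y_2,Y_3)$, defined with $G_{23}$ in place of $H$. The same notation is used after permuting the arguments.

\begin{fact}[\cite{BW00,HS53}]\label{fact-hom}\leavevmode
\begin{enumerate}
\item[\rm(1)] (Wigner) Let $F$ be finite-dimensional and irreducible. If $Y$ has an infinitesimal character different from that of $F^*$, then the relative homology of $F\otimes Y$ vanishes.
\item[\rm(2)] (Hochschild--Serre) There is a natural spectral sequence
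\[H_*(\g_{23},H;\C)\otimes H_*(\bH')\Longrightarrow H_*(\bH),\]
also for bounded complexes of coefficients.
\end{enumerate}
\end{fact}

Since $G_{23}/H=\R_+\times S^{n-1}$, the first factor in (2) is one-dimensional in each of the degrees $0,1,n-1,n$, and zero otherwise.

\begin{lemma}\label{lem-verma}
\leavevmode
\begin{enumerate}
\item[\rm(1)] The complex $\bH(M(E),M(E'),M(E''))$ has homology only in degree $0$, of dimension $\dim(E\otimes E'\otimes E'')^H$.
\item[\rm(2)] The complex $\bH'(F,M(E),M(E'))$ has homology only in degree $0$, of dimension $\mu(F;E,E')$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\g=\mathfrak a+\mathfrak b$, then the tensor identity and the Poincar\'e--Birkhoff--Witt theorem give
\[\ind_{\mathfrak a}^\g A\otimes\ind_{\mathfrak b}^\g B\simeq\ind_{\mathfrak a\cap\mathfrak b}^\g(A\otimes B).\]
Apply this to $\g=\mathfrak p_2+\mathfrak p_3$, and then to $\g=\mathfrak p_1+\g_{23}$. The coefficient module in (2) is induced from $\g_{23}$, and the one in (1) from the Lie algebra of $H$. Shapiro's lemma gives both claims. For the dimension in (2), note that an element of $G$ exchanging $x_2$ and $x_3$ turns $V'_{\Delta'}$ into $\overline{V'}_{-\Delta'}$.
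\end{proof}

Resolving the three large multiplets, we see that their homology is finite-dimensional with Euler characteristic $\chi$. Hence
\begin{equation}\label{euler}
\dim\T(L_1,L_2,L_3)=\chi+\sum_{k\ge1}(-1)^{k-1}\dim H_k(L_1,L_2,L_3).
\end{equation}

\section{Applying the Resolutions}\label{sec-red}

\subsection{Reduction Theorems}
Let $t^0(\bp)$ and $\chi^0(\bp)$ be the values of $\dim\T$ and $\chi$ for the form currents $L_{p_1}(\C)$, $L_{p_2}(\C)$, $L_{p_3}(\C)$. Theorem~\ref{thm-main} is the combination of the next two results.

\begin{thm}\label{thm-reduce} For any three large multiplets,
\[\dim\T(L_1,L_2,L_3)=\chi+\sum_{a:\ p_a=1}\nu_a+N\big(t^0(\bp)-\chi^0(\bp)\big).\]
\end{thm}

\begin{thm}\label{thm-solve} We have $t^0(\bp)-\chi^0(\bp)=\kappa(\bp)$.\end{thm}

\subsection{Proof of Theorem \ref{thm-reduce}}
For a regular multiplet $L=L_p(F)$, define two chain complexes, each with its leftmost term in degree $0$:
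\[R=[L\to M_{p+1}(F)\to\cdots\to M_n(F)],\qquad Q=[M_{p+1}(F)\to\cdots\to M_n(F)].\]
By \eqref{bgg}, the complex $R$ is quasi-isomorphic to $F$ placed in degree $p-n$. The cone $C$ of the projection $R\to L$ is quasi-isomorphic to $Q$. For non-regular $L$, put $R=0$ and $C=Q=L$. In both cases $Q$ consists of sums of generalized Verma modules, in degrees $\le0$.

Define a complex $\Sigma$ by
\[\Sigma_k=\big(\bH(C_1,C_2,C_3)/\bH(L_1,L_2,L_3)\big)_{k+1}.\]
This is a three-variable analogue of Schweitzer's complex for Bott--Chern cohomology \cite{Sch07}. It is filtered by shifts of seven \emph{vertices}, namely the complexes $\bH(Y_1,Y_2,Y_3)$ with $Y_a\in\{R_a,L_a\}$ and at least one $Y_a=R_a$. The direct sum of the three vertices with exactly one $R_a$ is a subcomplex, without shift.

By Lemma~\ref{lem-verma}(1), the complex $\bH(Q_1,Q_2,Q_3)$ has no homology in positive degrees. The long exact sequence gives
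\begin{equation}\label{sigma}
H_k(\Sigma)\simeq H_k(L_1,L_2,L_3)\quad(k\ge1),\qquad H_0(\Sigma)\hookrightarrow H_0(L_1,L_2,L_3).
\end{equation}

Suppose for the moment that all three multiplets are regular, and put $\cN=(F_1\otimes F_2\otimes F_3)^\g$. Let each $Y_a^0$ be one of $\C$, $M_j(\C)$, $L_{p_a}(\C)$, or a bounded complex of these, and put $Y_a=T_{F_a}Y_a^0$. Both $\cN\subset F_1\otimes F_2\otimes F_3$ and $Y_a\subset F_a\otimes Y_a^0$ are canonical direct summands. Inclusions and projections give natural maps
\[\cN\otimes Y_1^0\otimes Y_2^0\otimes Y_3^0\xrightarrow{\ \iota\ }Y_1\otimes Y_2\otimes Y_3\xrightarrow{\ \pi\ }\cN\otimes Y_1^0\otimes Y_2^0\otimes Y_3^0 .\]

\begin{lemma}\label{lem-split} The following hold for both $\bH$ and $\bH'$.
\begin{enumerate}
\item[\rm(1)] If one of the $Y_a^0$ is $\C$, then $\pi\iota$ is a quasi-isomorphism.
\item[\rm(2)] If two of the $Y_a^0$ are $\C$, then $\iota$ is a quasi-isomorphism.
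\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Y_1^0=\C$, and put $D_{jk}=H_0\,\bH'(\C,M_j(\C),M_k(\C))$. The module $E_j(\C)$ has weight $n-j$, so $D_{jk}=0$ for $j\ne k$ by Lemma~\ref{lem-verma}(2). The double complex $D_{jk}$ thus has zero differentials, and
\[H_{2(n-j)}\bH'(\C,\C,\C)\simeq D_{jj}.\]
After tensoring with $\cN$, this isomorphism commutes with the natural map $\pi\iota$. When all $Y_a^0$ are $\C$, we have $\pi\iota=\mathrm{id}$. Hence $\pi\iota$ is the identity on each $\cN\otimes D_{jj}$.

This proves the claim for $\bH'$ when $Y_2^0,Y_3^0$ are among the $M_j(\C)$. The general case follows by taking finite resolutions. The claim for $\bH$ follows from Fact~\ref{fact-hom}(2).

(2) Let $Y_1^0=Y_2^0=\C$. We may assume that $Y_3^0$ is a module. By Fact~\ref{fact-hom}(1), the inclusion $\cN\otimes Y_3^0\to F_1\otimes F_2\otimes F_3\otimes Y_3^0$ is an isomorphism on homology. The map $\iota$ is this inclusion followed by the projection onto a direct summand. So $\iota$ is surjective on homology, and it is injective by (1).
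\end{proof}

If all three multiplets are regular, let $\bK(Y_1,Y_2,Y_3)$ be the cone of $\iota$ on $\bH$, and let $\bK'$ be its cone on $\bH'$. Otherwise $N=0$, and we put $\bK=\bH$ and $\bK'=\bH'$. In both cases,
\begin{equation}\label{acyclic}
\bK\text{ and }\bK'\text{ are acyclic when two arguments are }F_a\text{ and }F_b .
\end{equation}
In the first case this is Lemma~\ref{lem-split}(2). In the second, either $F_a\otimes F_b=0$, or the third argument is non-regular and Fact~\ref{fact-hom}(1) applies.

\begin{lemma}\label{lem-two} The complex $\bK'(F_1,L_2,L_3)$ has homology only in degree $0$, of dimension $\nu_1$. The complex $\bK(F_1,L_2,L_3)$ has homology of dimension $\nu_1$ in each of the degrees $0,1,n-1,n$, and no other homology.
\end{lemma}
\begin{proof}
Suppose first that the last two arguments are generalized Verma modules. Then $\bK'$ has homology only in degree $0$, by Lemma~\ref{lem-verma}(2) and the injectivity of $\iota$ on homology.

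Using the left resolutions of $L_2$ and $L_3$, we find that $\bK'(F_1,L_2,L_3)$ has homology only in degrees $\ge0$. Its Euler characteristic is $\nu_1$, because $\dim D_{jk}=\delta_{jk}$ for $j\le p_2$ and $k\le p_3$.

By \eqref{acyclic}, $\bK'$ is acyclic when its second argument is $R_2$ or its third is $R_3$. Therefore $\bK'(F_1,L_2,L_3)$ is quasi-isomorphic to $\bK'(F_1,Q_2,Q_3)$, which has homology only in degrees $\le0$. This proves the first assertion. The second follows from Fact~\ref{fact-hom}(2), since the spectral sequence has a single row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-reduce}]
Let $\Sigma^0$ be the complex $\Sigma$ for the three form currents, and let $\Sigma^K$ be the complex built in the same way from $\bK$. In the regular case, $\Sigma^K$ is the cone of $\iota:\cN\otimes\Sigma^0\to\Sigma$. By Lemma~\ref{lem-split}(1), $\pi\iota$ is a quasi-isomorphism on each vertex of $\cN\otimes\Sigma^0$, and hence on $\cN\otimes\Sigma^0$. Thus
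\begin{equation}\label{decomp}
\dim H_k(\Sigma)=N\dim H_k(\Sigma^0)+\dim H_k(\Sigma^K).
\end{equation}
This also holds in the remaining case, where $N=0$ and $\Sigma^K=\Sigma$.

By \eqref{acyclic}, the vertices of $\Sigma^K$ with two or three $R_a$ are acyclic. So $\Sigma^K$ is quasi-isomorphic to the direct sum of its other three vertices. By Lemma~\ref{lem-two}, the $a$-th of these has homology of dimension $\nu_a$ in the degrees
\[p_a-n,\qquad p_a-n+1,\qquad p_a-1,\qquad p_a .\]
The first two are $\le0$. The last two cancel in the sum in \eqref{euler} if $p_a\ge2$, and do not occur in it if $p_a=0$. If $p_a=1$, they contribute $\nu_a$.

Now insert \eqref{sigma} and \eqref{decomp} into \eqref{euler}. The contribution of $\Sigma^0$ is $N(t^0-\chi^0)$, by \eqref{euler} and \eqref{sigma} for the form currents.
\end{proof}

\subsection{Proof of Theorem \ref{thm-currents}}
Write $\Harm^s$ for the traceless symmetric tensors of rank $s$. For $J_s$, the module $E_1$ is $\Harm^s$ with weight $n-2+s$, and $E_0$ is $\Harm^{s-1}$ with weight $n-1+s$. Hence $\tau(J_s)=\Harm^s(\C^{n-1})$. Put $e=s_2+s_3-s_1$, so that $e\le s_3$. Then
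\begin{equation}\label{chi}
\chi=2\cdot\one(e=0)\ \ (n=3),\qquad \chi=\one(e\ge0)\ \ (n=4),\qquad \chi=\one(e\in2\Z_{\ge0})\ \ (n\ge5).
\end{equation}

Define polynomials
\[r_\sigma(z)=\sum_{y=0}^{2\sigma}z^y\ \ (n=3),\qquad \sum_{0\le x,y\le\sigma}z^{x+y}\ \ (n=4),\qquad \sum_{0\le x\le y\le\sigma}z^{x+y}\ \ (n\ge5),\]
and let $\rho_\sigma(K)$ be the sum of the coefficients of $r_\sigma$ in degrees $\le K$. For a given $a$, put $\sigma=\min(s_b,s_c)$ and $K=s_a-1-|s_b-s_c|$. For $a=1,2,3$, the pair $(\sigma,K)$ is respectively
\[(s_3,\,2s_3-1-e),\qquad(s_3,\,e-1),\qquad(s_2,\,e-1).\]
By Lemma~\ref{lem-mu}, the numbers $\mu_{jk}=\mu(F_a;E_j^b,E_k^c)$ are
\[\mu_{11}=\rho_\sigma(K),\qquad\mu_{00}=\rho_{\sigma-1}(K),\qquad\mu_{01}=\mu_{10}=\rho_{\sigma-1}(K-1).\]

We first find $N$. Apply Lemma~\ref{lem-split}(2) to the arguments $M_0(F_1),F_2,F_3$, resolve $F_3$, and take Euler characteristics of $\bH'$ relative to $P_1\cap P_3$. This gives
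\[N=\sum_j(-1)^j\mu\big(F_2;E_j(F_3),E_0(F_1)\big).\]
For $j\ge2$, the weights of $E_j(F_3)$ are at most $n-2$. The weight of $E_0(F_1)$ is $n-1+s_1$, and those of $F_2$ are at most $s_2-1$ in absolute value. So only $j=0,1$ contribute, and $N$ is the coefficient of $z^{e-1}$ in $r_{s_3-1}$. Thus $N=0$ for $e\le0$, while for $e\ge1$,
\[N=1\ \ (n=3),\qquad N=e\ \ (n=4),\qquad N=\lceil e/2\rceil\ \ (n\ge5).\]

The polynomial $r_\sigma$ is palindromic of degree $2\sigma$, and its coefficients in degrees $\le\sigma$ do not change when $\sigma$ increases. Hence $\mu_{00}-\mu_{10}=N$ for all three values of $a$. It follows that $\nu_a=w_a-N$, where $w_a=\mu_{11}-\mu_{01}$. The number $w_a$ is the sum of the coefficients in degrees $\le K$ of
\[r_\sigma-z\,r_{\sigma-1}=1+z^{2\sigma}\ \ (n=3),\qquad\sum_{y=0}^{2\sigma}z^y\ \ (n=4),\qquad\sum_{y=0}^\sigma z^{2y}\ \ (n\ge5).\]
Therefore $w_2=w_3=N$, and $w_1$ is given by the following table.
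\[\begin{array}{c|ccc}
&n=3&n=4&n\ge5\\\hline
e<0&2&2s_3+1&s_3+1\\
e\ge0&1&2s_3-e&s_3-\lfloor e/2\rfloor
\end{array}\]
Since $\kappa(1,1,1)=2+\one(n=3)$, Theorem~\ref{thm-main} gives
\[\dim\T=\chi+w_1+\big(1+\one(n=3)\big)N .\]
Substituting \eqref{chi} and the values of $w_1$ and $N$ proves the theorem.\qed

\section{Proof of Theorem \ref{thm-solve}: Solving the System for Differential Forms}\label{sec-solve}

Let $A$ be the algebra of $G$-invariant differential forms on $X$. It is graded by triples of degrees, and carries the three partial differentials $d_1,d_2,d_3$. Call a form \emph{closed} if all three annihilate it. The module $M_j(\C)$ is dual to the jets of $(n-j)$-forms. So $t^0(\bp)$ is the dimension of the space of closed forms of degree $\bn-\bp$, where $\bn=(n,n,n)$.

Decompose $A=A^+\oplus A^-$ according to the action of a reflection. The wedge product pairs degree $\bp$ perfectly with degree $\bn-\bp$. It pairs $A^+$ with $A^-$, since a reflection reverses the orientation of $X$. By unimodularity, every $d_a$ vanishes on forms of total degree $3n-1$, so each $d_a$ is its own adjoint up to sign. Consequently
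\begin{equation}\label{t0}
t^0(\bp)=q(\bp)+z(\bp),
\end{equation}
where $q(\bp)$ is the dimension of $A^+/\sum_ad_aA^+$ in degree $\bp$, and $z(\bp)$ is the dimension of the space of closed forms in $A^+$ of degree $\bn-\bp$.

We describe $A^+$ in Phase 1, compute $q$ in Phase 2, and compute $z$ in Phase 3. We assume $n-1\ge p_1\ge p_2\ge p_3\ge0$.

\subsection{Phase 1: The algebra $A^+$}
In stereographic coordinates, put $\ell_{ab}=\log|x_a-x_b|$. Define
\[\alpha_1=d_1(\ell_{12}-\ell_{13}),\qquad u_1=-d_2d_3\ell_{23},\qquad\beta_1=\alpha_2\alpha_3,\qquad\omega_1=u_1+\beta_1,\]
and define the other forms by cyclic permutation. Put $\gamma=\alpha_1\alpha_2\alpha_3$. A M\"obius transformation changes $\ell_{ab}$ by a term $f(x_a)+f(x_b)$, so all these forms lie in $A^+$. Up to cyclic permutation, the differentials are
\begin{equation}\label{d}
\begin{gathered}
d_1u_a=0,\qquad d_1\alpha_1=0,\qquad d_1\alpha_2=u_3,\qquad d_1\alpha_3=u_2,\\
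d_1\beta_1=u_3\alpha_3-u_2\alpha_2,\qquad d_1\beta_2=u_2\alpha_1,\qquad d_1\beta_3=-u_3\alpha_1,\qquad d_1\gamma=u_3\beta_2+u_2\beta_3 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-alg} Let $W=\C[u_1,u_2,u_3]\otimes\Lambda(\alpha_1,\alpha_2,\alpha_3)$. Then $A^+=W/I$, where $I$ is generated by the elements
\begin{equation}\label{omega}
\omega^{\be}=u^{\be}+\sum_ae_a\,\beta_a\,u^{\be}/u_a\qquad(|\be|=n).
\end{equation}
\end{lemma}
\begin{proof}
Under the stabilizer $O(n-1)$ in the full M\"obius group, the cotangent space at $x_a$ is $\C\alpha_a\oplus\C^{n-1}$. Let $\theta_a^i$ be an orthonormal basis of the second summand, chosen compatibly for the three points.

Take $x_3=\infty$ and put $x=x_1-x_2$. Then $\alpha_1=x\cdot dx_1/|x|^2$, $\alpha_2=x\cdot dx_2/|x|^2$, and
\[u_3=|x|^{-2}\sum_idx_1^i\wedge dx_2^i-2\alpha_1\alpha_2 .\]
So $\omega_3=u_3+\alpha_1\alpha_2$ is a non-zero multiple of $\sum_i\theta_1^i\theta_2^i$, and similarly for $\omega_1$ and $\omega_2$.

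By the first fundamental theorem of invariant theory, the $\omega_a$ generate the $O(n-1)$-invariants in the exterior algebra on the $\theta_a^i$. In a monomial $\omega^{\bx}$, each factor must use a different index $i$. Hence $\omega^{\bx}\ne0$ exactly when $|\bx|\le n-1$. Distinct monomials have distinct degrees, so there are no further relations. The expansion \eqref{omega} follows from $\beta_a\beta_b=0$ for all $a,b$.
\end{proof}

The same description computes $\chi^0$. We have $\tau(L_p(\C))=\Lambda^p\C^{n-1}$. The $O(n-1)$-invariants in the triple tensor product are the monomials $\omega^{\bx}$. The remaining $SO(n-1)$-invariants are obtained by applying the Hodge star in all three factors. Thus $\chi^0=\chi^++\chi^-$, where
\begin{equation}\label{chi0}
\begin{aligned}
\chi^+&=\one\big(|\bp|\text{ even},\ p_1\le p_2+p_3,\ |\bp|<2n\big),\\
\chi^-&=\one\big(|\bp|-n\text{ odd},\ p_1+p_2-p_3\le n-1\le|\bp|\big).
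\end{aligned}
\end{equation}

\subsection{Phase 2: The cokernel}
\begin{lemma}\label{lem-q} We have
\begin{align*}
q(\bp)={}&\one(p_1=p_2+p_3)+\one\big(|\bp|\text{ odd},\ p_1<p_2+p_3,\ |\bp|<2n\big)\\
&+\one\big(\bp\in\{(1,0,0),(1,1,1)\}\big).
\end{align*}
\end{lemma}
\begin{proof}
We first compute $W/\sum_ad_aW$ from \eqref{d}, separately in each degree in the $\alpha$'s.

In degree $0$, only the constants survive.

In degree $1$, the relations are $u_a\alpha_b=0$ for $a\ne b$, and $u_1\alpha_1=u_2\alpha_2=u_3\alpha_3$. A basis of the quotient is $\alpha_1,\alpha_2,\alpha_3,u_1\alpha_1$. This gives the last term of the formula.

In degree $2$, fix the degree $\bp$ of a monomial $u^{\bx}$. The generators are $g_a=\beta_au^{\bx}/u_a$ for $x_a\ge1$. The relations are $g_a+g_b=0$ for $a\ne b$ with $x_a,x_b\ge1$. The quotient is zero if all $x_a\ge1$, and is one-dimensional if one or two of them are positive. The smallest exponent is $x_1=(p_2+p_3-p_1)/2$. Together with the constants, this gives the first term.

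In degree $3$ there are no relations. An element $\gamma u^{\bx}$ of degree $\bp$ exists exactly when $|\bp|$ is odd and $p_1<p_2+p_3$.

The ideal $I$ begins in total degree $2n$. Since $p_1\le n-1$, the only classes that it can affect are the $\gamma u^{\bx}$ with $|\bx|\ge n-1$. For these, \eqref{omega} gives
\[\alpha_1\omega_1\omega^{\bx}=\alpha_1u_1u^{\bx}+(x_1+1)\gamma u^{\bx}\in I .\]
The first summand lies in $\sum_ad_aW$, so these classes vanish.
\end{proof}

\subsection{Phase 3: The closed forms}
\begin{lemma}\label{lem-z} We have
\[z(\bp)=\one(|\bp|=n-1)+\one\big(|\bp|-n\text{ even},\ p_1+p_2-p_3\le n\le|\bp|\big).\]
\end{lemma}
\begin{proof}
On $W$, the $d_a$ are contractions with three vectors whose determinant is $2u_1u_2u_3\ne0$. Hence the closed elements of $W$ are exactly $\C[u_1,u_2,u_3]$. We distinguish four cases according to the total degree $3n-|\bp|$.

(1) \emph{Suppose $|\bp|\ge n+2$.} A form of degree $\bn-\bp$ and its differentials have total degree less than $2n$, so we may compute in $W$. A monomial in the $u_a$ of degree $\bn-\bp$ exists exactly when $|\bp|-n$ is even and $p_1+p_2-p_3\le n$.

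(2) \emph{Suppose $|\bp|=n+1$.} A form of degree $\bn-\bp$ is $\phi=\phi_1+c\,\gamma u^{\bp-(1,1,1)}$, where $\phi_1$ has degree one in the $\alpha$'s, and $c=0$ unless all $p_a\ge1$. If $\phi$ is closed in $A^+$, then in $W$ we have $d_1\phi=t\,\omega^{\bp-(1,0,0)}$ for some $t\in\C$, the right side being zero if $p_1=0$.

Compare the terms of degree two in the $\alpha$'s, using \eqref{d} and \eqref{omega}. If $c\ne0$, then $t\ne0$. As $d_1\gamma$ does not involve $\beta_1$, we get $p_1=1$. In the same way $p_2=p_3=1$, which forces $n=2$. Hence $c=0$, and the same comparison gives $t=0$. This applies to each $d_a$, so $\phi$ is closed in $W$. Its total degree is odd, so $\phi=0$.

(3) \emph{Suppose $|\bp|=n$.} The forms of degree $\bn-\bp$ are $\phi=\sum_ac_a\beta_a\omega^{\bp}/\omega_a$, with $c_a=0$ if $p_a=0$. From \eqref{d},
\[d_1\omega_1=\alpha_3\omega_3-\alpha_2\omega_2,\qquad d_1\omega_2=\alpha_1\omega_2,\qquad d_1\omega_3=-\alpha_1\omega_3,\qquad d_1\beta_a=d_1\omega_a .\]
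Monomials of degree $n$ in the $\omega_a$ vanish in $A^+$. Therefore
\[d_1\phi=\big(c_1(p_2-p_3)-p_1(c_2-c_3)\big)\,\gamma\,\omega^{\bp}/\omega_1 .\]
The coefficient is $v_2+v_3$, where $v=(c_1,c_2,c_3)\times\bp$; it vanishes automatically if $p_1=0$. The three conditions $v_a+v_b=0$ are equivalent to $v=0$. So $(c_1,c_2,c_3)$ is proportional to $\bp$, and $z(\bp)=1$.

(4) \emph{Suppose $|\bp|\le n-1$.} The top total degree of $A^+$ is $2n+1$. If $|\bp|=n-1$, the only form is $\gamma\omega^{\bp}$, and it is closed. If $|\bp|<n-1$, there are no forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-solve}]
By Lemma~\ref{lem-q} and \eqref{chi0}, $q-\chi^+$ is the sum of the first and third terms of \eqref{kappa}. By Lemma~\ref{lem-z} and \eqref{chi0}, $z-\chi^-$ is the second term. For the latter, note that when $|\bp|-n$ is odd, the conditions $p_1+p_2-p_3\le n-1$ and $p_1+p_2-p_3\le n$ agree. Now apply \eqref{t0}.
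\end{proof}

\section{The Case of a Free Field}\label{sec-free}

\begin{proof}[Proof of Theorem \ref{thm-free}]
Put $x_2=0$ and $x_3=\infty$. Let $\mathcal S$ be the span of the homogeneous solutions, on $\R^n\setminus\{0\}=G_{23}/H$, of the equations of $L_1$. Regarding a three-point function as a function of $x_1$ gives
\[\T(L_1,L_2,L_3)=\Hom_\g(L_2\otimes L_3,\mathcal S).\]
Let $\mathcal S_0$ be the polynomial solutions. Let $\mathcal S_\infty$ be their image under an element $w\in G$ exchanging $0$ and $\infty$. These are the restricted duals of $L_1$ placed at $x_2$ and at $x_3$. So it suffices to prove that $\mathcal S=\mathcal S_0\oplus\mathcal S_\infty$.

Assign to a solution of degree $k$ the number $\eta=\Delta+k$. It is the weight up to a fixed sign, and $w$ replaces $\eta$ by $-\eta$. By Fact~\ref{fact-class}, the components of a solution are harmonic. Hence either $k\ge0$ and the solution is a polynomial, or $k\le2-n$. In each degree the solutions form a finite-dimensional space.

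Since $\Delta>0$, the sum $\mathcal S_0+\mathcal S_\infty$ is direct. Applying the alternative above to a solution and to its image under $w$, we see that the quotient $\mathcal S/(\mathcal S_0\oplus\mathcal S_\infty)$ is finite-dimensional, and that its values of $\eta$ satisfy
\[|\eta|\le\Delta+2-n=s+1-n/2 .\]

Suppose that the quotient is non-zero. Its infinitesimal character is dual to that of $L_1$. This forces $n$ to be even, $s\ge1$, and the constituents to have highest weight $(s-1,\dots,s-1,\pm(s-1))$. Their largest value of $\eta$ is $s-1$, so $n=4$. In that case the solutions with $\eta=s-1$ have degree $-2$, and are of the form $v|x|^{-2}$. Their $\Spin(4)$-type is $(s,\pm s)$. But the extreme weight space of each constituent has type $(s-1,\pm(s-1))$, a contradiction.
\end{proof}

\section{Localness Theorem}\label{sec-local}

\begin{proof}[Proof of Theorem \ref{thm-local}]
Since $N=0$, we have $\bK=\bH$. By the proof of Theorem~\ref{thm-reduce}, $H_0(\Sigma)$ is the direct sum of the spaces $H_0$ of the three vertices with one $R_a$. If $p_a=1$, then by Lemma~\ref{lem-two} the $a$-th summand is
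\[H_{n-1}(F_a,L_b,L_c)\simeq H_0\,\bH'(F_a,L_b,L_c).\]
The isomorphism is given by the class of the sphere $S^{n-1}$ separating $x_b$ from $x_c$. This space has dimension $\nu_a$, and its dual is $\Hom_\g(F_a\otimes L_b,L_c^\dagger)$.

By \eqref{sigma}, the sum of these summands injects into $H_0(L_1,L_2,L_3)$. The transpose of this injection is the required surjection. Its kernel has dimension $\chi$ by Theorem~\ref{thm-main}.
\end{proof}

\section{Sporadicity}\label{sec-spor}

In analogy with \cite{KS18,PV25}, call a three-point function \emph{sporadic} if it exists although $\chi=0$ and no $p_a$ equals $1$. Such a function is explained neither by the invariants on the open orbit nor by the terms $\nu_a$.

\begin{corol} Let $L_1,L_2,L_3$ be large, with $\chi=0$ and with no $p_a$ equal to $1$. Then $\dim\T=\kappa(\bp)N$. In particular, sporadic three-point functions occur only when all three multiplets are regular, so that their weights lie in the discrete set $(\frac12\Z)^3$.
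\end{corol}
\begin{proof} This follows from Theorem~\ref{thm-main} and Fact~\ref{fact-bgg}.\end{proof}

For example, if $n\ge9$, the form currents with $\bp=(3,2,2)$ have $\chi=0$ and exactly one three-point function. The correction can also be negative. If $n\ge8$, the form currents with $\bp=(2,2,2)$ have $\chi=1$ but no non-zero three-point function.

\section{Appendix: Two Branching Rules}

Let $n\ge4$. Write $(l_1,l_2)$ for the representation of $SO(n)$ with highest weight $(l_1,l_2,0,\dots,0)$, where $l_2<0$ is allowed only if $n=4$. Tsukamoto's branching formula \cite{Tsu81} and the classical product rule for spherical harmonics give the multiplicity-free decompositions
\begin{align*}
F_{(s)}[\delta]&=\bigoplus\big\{(l_1,l_2):\ l_1\le s-1,\ \ l_1-|l_2|\ge|\delta|,\ \ l_1+l_2\equiv\delta\bmod 2\big\},\\
\Harm^j\otimes\Harm^k&=\bigoplus\big\{(l_1,l_2):\ l_1-|l_2|\ge|j-k|,\ \ l_1+|l_2|\le j+k,\ \ l_1+l_2\equiv j+k\bmod 2\big\}.
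\end{align*}
For $n=3$ we have $F_{(s)}=S^{2s-2}\C^4$, and the Clebsch--Gordan rule gives
\[F_{(s)}[\delta]=\bigoplus_{l=|\delta|}^{s-1}\Harm^l,\qquad\Harm^j\otimes\Harm^k=\bigoplus_{l=|j-k|}^{j+k}\Harm^l .\]

\begin{lemma}\label{lem-mu} In the notation of the proof of Theorem~\ref{thm-currents},
\[\mu_{11}=\rho_\sigma(K),\qquad\mu_{00}=\rho_{\sigma-1}(K),\qquad\mu_{01}=\mu_{10}=\rho_{\sigma-1}(K-1).\]
\end{lemma}
\begin{proof}
All the representations above are self-dual, so $\mu$ counts common constituents. Put $\delta_0=|s_b-s_c|$. The pair $\big(\max(|\delta|,|j-k|),\ j+k\big)$ has the form $(\lambda,\lambda+2\sigma')$, where $(\lambda,\sigma')$ is
\[(\delta_0,\sigma)\ \text{ for }\mu_{11},\qquad(\delta_0,\sigma-1)\ \text{ for }\mu_{00},\qquad(\delta_0+1,\sigma-1)\ \text{ for }\mu_{01}\text{ and }\mu_{10}.\]

For $n\ge4$, write $l_1-l_2=\lambda+2x$ and $l_1+l_2=\lambda+2y$. The common constituents correspond to $0\le x,y\le\sigma'$ with $x+y\le s_a-1-\lambda$, subject to $x\le y$ if $n\ge5$. For $n=3$, write $l=\lambda+y$. The conditions are $0\le y\le2\sigma'$ and $y\le s_a-1-\lambda$. In every case the count is $\rho_{\sigma'}(s_a-1-\lambda)$.
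\end{proof}

\end{document}
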